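\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\inn}[1]{\left\langle#1\right\rangle}

\title{An Elementary Proof of the Fully Inhomogeneous\\ $p$-Adic Littlewood Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aka, Gorodnik, Vishe and Yifrach recently showed that almost every $\alpha\in\RR$, and every real quadratic irrational $\alpha$, satisfies
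\[
\forall\delta\in\RR,\ \forall\kappa\in\ZZ_p,\qquad \liminf_{|q|\to\infty}|q|\inn{q\alpha+\delta}|q+\kappa|_p=0,
\]
where $\inn{x}$ is the distance from $x$ to $\ZZ$. We give a short, self-contained proof, which uses neither ergodic theory, nor Berend's results on invariant sets, nor an equidistribution theorem. It shows in addition that $q$ can be taken positive, and that the statement holds whenever the base-$p$ expansion of $\alpha$ contains every finite block of digits.
\end{abstract}

\section{Introduction}

Write $\inn{x}$ for the distance from a real number $x$ to $\ZZ$. Littlewood conjectured that
\begin{equation}\label{eq:lit}
\liminf_{q\to+\infty}q\inn{q\alpha}\inn{q\beta}=0
\end{equation}
for all $\alpha,\beta\in\RR$. Cassels and Swinnerton-Dyer \cite{CSD} used the units of a cubic field to verify this for pairs in that field. Much later, Einsiedler, Katok and Lindenstrauss \cite{EKL} deduced from measure rigidity that the exceptional pairs form a set of Hausdorff dimension zero.

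Cassels \cite{Cas} asked whether one pair $(\alpha,\beta)$ can satisfy
\begin{equation}\label{eq:cassels}
\liminf_{|q|\to\infty}|q|\inn{q\alpha+\delta}\inn{q\beta+\kappa}=0
\end{equation}
for all real shifts $\delta,\kappa$ at once. Shapira \cite{Sha} proved that almost every pair does, as does every pair for which $1,\alpha,\beta$ span a totally real cubic field. Gorodnik and Vishe \cite{GV} gave a rate in the generic case. Moshchevitin \cite{Mos} has recently shown that linear independence of $1,\alpha,\beta$ over $\QQ$ is not sufficient.

In the mixed problem of de Mathan and Teuli\'e \cite{dMT}, the last factor of \eqref{eq:lit} is replaced by $|q|_p$ for a prime $p$. They settled the case of quadratic irrationals, and Einsiedler and Kleinbock \cite{EK} proved the analogue of the result of \cite{EKL}. Shifted versions were studied by Bugeaud, Drmota and de Mathan \cite{BDM} and, from the metric point of view, by Chow and Jones \cite{CJ}. The mixed form of Cassels' question was answered by Aka, Gorodnik, Vishe and Yifrach \cite[Theorem~1.1]{AGVY}. The purpose of this paper is to give a simpler proof of their theorem, in the following slightly stronger form.

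\begin{theorem}\label{thm:main}
Let $p$ be a prime and let $\alpha\in\RR$. Suppose that the sequence $(p^n\alpha)_{n\ge0}$ is dense modulo $1$, or that $\alpha$ is a quadratic irrational. Then
\begin{equation}\label{eq:main}
\forall\delta\in\RR,\ \forall\kappa\in\ZZ_p,\qquad\liminf_{q\to+\infty}q\inn{q\alpha+\delta}|q+\kappa|_p=0.
\end{equation}
In particular, \eqref{eq:main} holds for almost every $\alpha$.
\end{theorem}

The statement in \cite{AGVY}, where $q$ may have either sign, follows at once. The first hypothesis also covers explicit numbers, such as Champernowne's number in base $p$.

The proof in \cite{AGVY}, the only earlier one we know, takes place on a space of affine $\ZZ[1/p]$-lattices in $\RR^2\times\QQ_p^2$ and has three substantial inputs. These are Berend's theory of $\mathcal F$-flows \cite{Ber}, ergodicity of a diagonal flow together with the Hopf argument, and the equidistribution theorem of Aka and Shapira \cite{AS}, which rests on a spectral gap. Two observations let us dispense with all three.

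First, for fixed $\ve$, the property that \emph{every} shift admits a product smaller than $\ve$ is open in the lattice. So it is enough to find one lattice with this property. Both cases of the theorem then reduce to hitting an interval modulo $1$, and for quadratic irrationals this is done with an irrational rotation.

Second, that one lattice can be chosen next to a lattice with a symmetry which expands the $p$-adic coordinate and contracts all the others, including the perturbation. A single rescaling argument (Claim~\ref{cl:flat}) then replaces both Berend's theory and the analysis of unstable directions in \cite{AGVY}.

Several ideas are borrowed. The plan of Section~\ref{sec:minimal} is to find a periodic point over a lattice coming from a number field and then to produce a unipotent orbit through it. This is the plan of \cite{Sha}, which builds on \cite{CSD,LW}, and the use of a real quadratic field in which $p$ splits is taken from \cite{AGVY}. Playing a difference set against torsion points is Furstenberg's device \cite{Fur}; see \cite{Bos} for an elementary account and \cite{Ber,McG} for $S$-arithmetic versions. Claim~\ref{cl:finite} is a case of the classical finiteness theorem for positively expansive homeomorphisms \cite{CK}, and the openness above is the familiar semicontinuity of inhomogeneous minima. The $p$-adic behaviour of the powers of a unit is already exploited in \cite{dMT,AS}. We prove what we need from all of these sources.

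\subsection{Organisation of the paper}
Section~\ref{sec:notation} fixes notation and lists the textbook facts that we use. Section~\ref{sec:cover} restates \eqref{eq:main} as membership in certain open sets $U_\ve$. Section~\ref{sec:torus} constructs a $p$-adic torus with two commuting automorphisms, and Section~\ref{sec:minimal} uses it to show that $U_\ve$ is not empty. The two cases of Theorem~\ref{thm:main} are deduced in Sections~\ref{sec:generic} and~\ref{sec:quadratic}.

\section{Notation}\label{sec:notation}

The prime $p$ is fixed. Let $V:=\RR\times\RR\times\QQ_p$, with coordinatewise ring operations, and let $V_0:=\RR\times\RR\times\ZZ_p$. For $\ve>0$ consider the open subset of $V$
\[
\Oo_\ve:=\{x\in V_0:\ 0<|x_1|\cdot x_2\cdot|x_3|_p<\ve\}.
\]
Its points have $x_1\ne0$, $x_2>0$ and $x_3\neq0$.

A \emph{frame} is a triple $f=(f_1,f_2,f_3)$ of linear forms in two variables $(q,r)$, where $f_1,f_2$ are real and $\Delta(f):=|\det(f_1,f_2)|\neq0$, and where the coefficients of $f_3$ lie in $\ZZ_p$ and are not both divisible by $p$. We regard $f$ as a map $\ZZ^2\to V_0$. The \emph{slopes} of $f$ are the values of $r/q$ at which the three forms vanish. They form a point of
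\[
X:=\{(\beta,\beta',\zeta)\in\PP^1(\RR)\times\PP^1(\RR)\times\PP^1(\QQ_p):\ \beta\ne\beta'\}.
\]
For example, $(q\alpha-r,q,q)$ has slopes $(\alpha,\infty,\infty)$. Each point of $X$ comes from a frame, which is unique up to multiplying $f_1,f_2$ by non-zero reals and $f_3$ by a $p$-adic unit. Locally this frame can be chosen to vary continuously with the point. Unimodular changes of the variables induce the action of $\SL_2(\ZZ)$ on $X$ by M\"obius transformations in all three coordinates.

We use Hensel's lemma, the solvability of Pell's equation, the density of $\QQ$ in $\RR\times\QQ_p$, and Kronecker's theorem that the positive multiples of an irrational number are dense modulo $1$. We also use two standard facts of $p$-adic analysis.
\begin{itemize}
\item[(P1)] The integer powers of an element of $\ZZ_p^\times$ of infinite order are dense in an open subgroup of $\ZZ_p^\times$.
\item[(P2)] A non-constant power series converging on $\ZZ_p$ takes every value in some ball. (Apply the inverse function theorem at a point where the derivative is non-zero.)
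\end{itemize}

\section{The covering correspondence}\label{sec:cover}

We call a frame $f$ \emph{$\ve$-covering} if $f(\ZZ^2)+v$ meets $\Oo_{\ve\Delta(f)}$ for every $v\in V_0$. This property is clearly unaffected when $f_1$ is multiplied by a non-zero real, $f_2$ by a positive real, or $f_3$ by a unit. It is also unaffected when all three forms change sign, since $f(\ZZ^2)=-f(\ZZ^2)$. Hence it depends only on the slopes. Let $U_\ve\subset X$ be the set of slopes of the $\ve$-covering frames.

\begin{lemma}\label{lem:U}
\begin{enumerate}
\item[(a)] The set $U_\ve$ is open and $\SL_2(\ZZ)$-invariant.
\item[(b)] If $(p\beta,p\beta',\infty)\in U_\ve$, then $(\beta,\beta',\infty)\in U_\ve$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A unimodular change of variables alters neither $f(\ZZ^2)$ nor $\Delta(f)$, which gives the invariance. Now let $f$ be $\ve$-covering. If $E$ is the product of a large closed disc with $\ZZ_p$, then $g(\ZZ^2)+E=V_0$ for all frames $g$ near $f$, so for these frames only shifts in $E$ need to be tested. For $v\in E$ choose $z\in\ZZ^2$ with $f(z)+v\in\Oo_{\ve\Delta(f)}$. Then $g(z)+w\in\Oo_{\ve\Delta(g)}$ for all $(g,w)$ near $(f,v)$. Since $E$ is compact, every $g$ near $f$ is $\ve$-covering.

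(b) Let $f=(f_1,f_2,q)$ have slopes $(\beta,\beta',\infty)$. The frame
\[
g(q,r):=\big(f_1(pq,r),\,f_2(pq,r),\,q\big)
\]
has slopes $(p\beta,p\beta',\infty)$, and $\Delta(g)=p\Delta(f)$. Given $v\in V_0$, choose $k\in\ZZ$ with $k+v_3\in p\ZZ_p$, and write $f(k,0)+v=(1,1,p)\cdot w$ with $w\in V_0$. Then
\[
f(k+pq,r)+v=(1,1,p)\cdot\big(g(q,r)+w\big).
\]
Multiplication by $(1,1,p)$ maps $\Oo_{\ve\Delta(g)}$ into $\Oo_{\ve\Delta(f)}$. So $f$ is $\ve$-covering if $g$ is.
\end{proof}

\begin{proposition}\label{prop:corr}
If $(\alpha,\infty,\infty)\in U_\ve$ for every $\ve>0$, then $\alpha$ satisfies \eqref{eq:main}.
\end{proposition}

\begin{proof}
Take the frame $(q\alpha-r,q,q)$ and the shift $(\delta,0,\kappa)$. For every $\ve>0$ we obtain integers $q\geq1$ and $r$ with
\[
0<q\,|q\alpha+\delta-r|\,|q+\kappa|_p<\ve.
\]
When $q$ is bounded, the non-zero values of this product are bounded away from $0$. Hence $q\to+\infty$ as $\ve\to0$. It remains to note that $\inn{q\alpha+\delta}\le|q\alpha+\delta-r|$.
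\end{proof}

\section{A $p$-adic torus from a quadratic field}\label{sec:torus}

The integer $d:=4p^2+1$ is not a square. Put $K:=\QQ(\sqrt d)\subset\RR$, denote conjugation in $K$ by $\xi\mapsto\xi'$, and let
\[
\omega:=\frac{1+\sqrt d}{2},\qquad R:=\ZZ+\ZZ\omega,\qquad\Lambda:=\bigcup_{k\ge0}\omega^{-k}R.
\]
The numbers $\omega$ and $\omega'=1-\omega$ are the roots of $x^2-x-p^2$, and $\omega>|\omega'|>1$. In particular $R$ and $\Lambda$ are rings. By Hensel's lemma this polynomial has a root in $p\ZZ_p$, so there is an embedding $\varphi:K\to\QQ_p$ with $|\varphi(\omega)|_p=p^{-2}$ and $|\varphi(\omega')|_p=1$. We identify $\xi\in K$ with $(\xi_1,\xi_2,\xi_3):=(\xi,\xi',\varphi(\xi))\in V$ and set
\[
\Tt:=V/\Lambda.
\]
The elements of $\Tt$, viewed as subsets of $V$, are called \emph{grids}.

\begin{lemma}\label{lem:torus}
\begin{enumerate}
\item[(a)] We have $\Lambda\cap V_0=R$.
\item[(b)] For every non-empty open $J\subset\QQ_p$ there is a compact $C\subset\RR^2$ such that every grid meets $(C+c)\times J$ for every $c\in\RR^2$.
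\end{enumerate}
In particular, $\Lambda$ is discrete and $\Tt$ is a compact metrisable group.
\end{lemma}

\begin{proof}
(a) The map $R\to\ZZ_p/p^{2k}\ZZ_p$ induced by $\varphi$ is onto. Its kernel contains $\omega^kR$, which has index $|\omega\omega'|^k=p^{2k}$ in $R$, so the kernel equals $\omega^kR$. Thus an element of $\omega^{-k}R$ lies in $V_0$ exactly when it lies in $R$.

(b) We may assume that $J$ is a coset of $p^k\ZZ_p$ with $k\ge0$. The group $\varphi(\Lambda)$ contains every $\varphi(\omega)^{-j}\ZZ$ with $j\geq0$, so it is dense in $\QQ_p$. Hence every grid has a point $x$ with $x_3\in J$. Adding elements of $p^kR$ keeps $x_3$ in $J$, and the real coordinates of $p^kR$ form a lattice in $\RR^2$. Take for $C$ a closed fundamental parallelogram of this lattice.
\end{proof}

The elements
\[
\sigma:=\omega^{-2}\qquad\text{and}\qquad u:=(2p+\sqrt d)^2
\]
are units of $\Lambda$, because $2p+\sqrt d\in R$ has norm $-1$. They therefore act on $\Tt$ as commuting automorphisms. Their coordinates satisfy
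\begin{equation}\label{eq:weights}
\begin{aligned}
&0<\sigma_1<\sigma_2<1,&\qquad&\sigma_1\sigma_2=p^{-4},&\qquad&|\sigma_3|_p=p^4,\\
&u_1>1,&&u_1u_2=1,&&|u_3|_p=1,
\end{aligned}
\end{equation}
and $u_3$ has infinite order. Moreover,
\begin{equation}\label{eq:indep}
\sigma_1/\sigma_2\ \text{ and }\ u_1/u_2\ \text{ are multiplicatively independent.}
\end{equation}
Indeed, a relation $(\omega'/\omega)^{2a}=u^{2b}$ in $K$ gives $p^{4a}=1$ on applying $|\varphi(\cdot)|_p$, so that $a=0$ and then $b=0$.

\begin{lemma}\label{lem:H}
For every $\ve>0$ there is a finite subgroup $H\subset\Tt$, preserved by $\sigma$ and $u$, such that every coset of $H$ contains a grid meeting $\Oo_\ve$.
\end{lemma}

\begin{proof}
Let $C$ correspond to $J=\ZZ_p^\times$ in Lemma~\ref{lem:torus}(b). Choose a large integer $\ell$ prime to $p$, and $c\in\RR^2$, such that $\ell^{-1}(C+c)\subset(0,\sqrt\ve)^2$. For $x\in V$ the grid $\ell x+\Lambda$ meets $(C+c)\times\ZZ_p^\times$, so $x+\ell^{-1}\Lambda$ meets $\Oo_\ve$. Take $H:=\ell^{-1}\Lambda/\Lambda$. It has at most $\ell^2$ elements, since $\Lambda$ is an increasing union of copies of $\ZZ^2$.
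\end{proof}

\section{Minimal sets in the $p$-adic torus}\label{sec:minimal}

For $t\in\RR$ define the shear $T_t:V\to V$ by $T_t(x):=(x_1+tx_2,x_2,x_3)$.

\begin{theorem}\label{thm:shear}
For every $\ve>0$ and every grid $y$, the set $T_1(y)$ meets $\Oo_\ve$.
\end{theorem}

\begin{corollary}\label{cor:nonempty}
For every $\ve>0$ the set $U_\ve$ is not empty.
\end{corollary}

\begin{proof}
Identify $R$ with $\ZZ^2$ using the basis $1,\omega$. The restriction $f$ of $T_1$ to $R$ is a frame, and $\Delta(f)=\sqrt d>1$. Given $v\in V_0$, Theorem~\ref{thm:shear} for the grid $T_1^{-1}(v)+\Lambda$ yields $\xi\in\Lambda$ with $T_1(\xi)+v\in\Oo_\ve$. This forces $\xi\in\Lambda\cap V_0=R$. Hence $f$ is $\ve$-covering.
\end{proof}

\subsection{Proof of Theorem \ref{thm:shear}}

Fix $\ve$, take $H$ as in Lemma~\ref{lem:H}, and choose $n\ge1$ such that $\sigma^n$ and $u^n$ fix $H$ pointwise. The semigroup
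\[
S:=\{\sigma^{na}u^{nb}:\ a,b\in\ZZ,\ a\ge0\}
\]
acts on $\Tt$, and it acts on the group $\RR\times\Tt$ by the automorphisms $s(t,y):=(ts_1/s_2,\,sy)$. A set is called \emph{invariant} if every $s\in S$ maps it into itself. Let
\[
Z:=\{(t,y)\in\RR\times\Tt:\ T_t(y)\cap\Oo_\ve=\emptyset\},\qquad Z_0:=\{y\in\Tt:\ (0,y)\in Z\}.
\]
These sets are closed because $\Oo_\ve$ is open. They are invariant because $T_{ts_1/s_2}(sy)=sT_t(y)$ and, by \eqref{eq:weights}, $s^{-1}\Oo_\ve\subset\Oo_\ve$ for $s\in S$.

Suppose, for a contradiction, that $Z$ contains a point with $t=1$. Let $B\subset Z_0$ be the set of all $y$ such that $(0,y)$ is a limit of points of $Z$ with $t>0$. Then $B$ is closed and invariant. It is not empty, since $\sigma$ contracts $t$ and $\Tt$ is compact. By compactness and Zorn's lemma, $B$ contains a minimal non-empty closed invariant set $M$. As $\sigma^nM\subset M$ is again closed and invariant, we have $\sigma^nM=M$. We study the closed invariant set
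\[
D:=\{(t,y-m):\ (t,y)\in Z,\ m\in M\}.
\]

\begin{claim}\label{cl:proper}
The set $D$ does not contain $\{0\}\times\Tt$.
\end{claim}

\begin{proof}
By the choice of $H$, there is $h\in H$ with $M+h\not\subset Z_0$. Since $S$ fixes $h$, the set $M+h$ is also minimal. Its proper closed invariant subset $(M+h)\cap Z_0$ must therefore be empty. This says that $(0,h)\notin D$.
\end{proof}

\begin{claim}\label{cl:flat}
There is a neighbourhood $W$ of the origin in $\RR\times V$ such that
\[
(t,x)\in W\ \text{ and }\ (t,x+\Lambda)\in D\quad\Longrightarrow\quad x_3=0.
\]
\end{claim}

\begin{proof}
Otherwise there is a sequence of points $(t,x)$ tending to $0$, with $(t,x+\Lambda)\in D$ and $0<|x_3|_p\le1$. Apply to each of them the non-negative power of $\sigma^n$ that brings $|x_3|_p$ into $[1,p^{4n})$. By \eqref{eq:weights} this does not increase $|t|$, $|x_1|$ or $|x_2|$. Passing to a limit point, we find that the closed set
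\[
A:=\{z\in\QQ_p:\ (0,(0,0,z)+\Lambda)\in D\}
\]
has a non-zero element. It is stable under multiplication by $u_3^{\pm n}$, so by (P1) it contains a non-empty open set $J$. It is also stable under multiplication by $\sigma_3^n$.

Let $C$ correspond to $J$ in Lemma~\ref{lem:torus}(b), and let $y\in\Tt$. For each $a\geq0$ the grid $\sigma^{-na}y$ meets $C\times J$. Hence $y$ contains a point with third coordinate in $\sigma_3^{na}J\subset A$ and with real coordinates $O(\sigma_2^{na})$. Letting $a\to\infty$ and using that $D$ is closed, we get $(0,y)\in D$. This contradicts Claim~\ref{cl:proper}.
\end{proof}

\begin{claim}\label{cl:finite}
The set $M$ is finite.
\end{claim}

\begin{proof}
Since $M\subset Z_0$, we have $\{0\}\times(M-M)\subset D$. By Claim~\ref{cl:flat} and compactness, there are therefore $m_1,\dots,m_N\in M$ and a bounded set $E\subset\RR^2\times\{0\}$ such that the images in $\Tt$ of the sets $m_i+E$ cover $M$. As $\sigma^{na}M=M$, the images of the $N$ sets $\sigma^{na}m_i+\sigma^{na}E$ cover $M$ as well. Their diameters tend to $0$ as $a\to\infty$, so $M$ has at most $N$ points.
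\end{proof}

We can now finish the proof. Both $\sigma^n$ and $u^n$ permute the finite set $M$, so $\sigma^k$ and $u^k$ fix a point $m\in M$ for some positive multiple $k$ of $n$. Since $m\in B$, there is $(t,x)\in W$ with $t>0$ and $(t,m+x)\in Z$. By Claim~\ref{cl:flat}, $x_3=0$.

Let $\tau>0$ be arbitrary. By \eqref{eq:indep} and Kronecker's theorem, there is a sequence of elements $s=\sigma^{ka}u^{kb}\in S$ with $a\to+\infty$ and $ts_1/s_2\to\tau$. Along this sequence $s_1s_2=p^{-4ka}\to0$, so both $s_1$ and $s_2$ tend to $0$. As $x_3=0$, it follows that $sx\to0$, and
\[
s(t,m+x)=(ts_1/s_2,\ m+sx)\longrightarrow(\tau,m).
\]
Thus $(\tau,m)\in Z$ for every $\tau>0$. On the other hand, by Lemma~\ref{lem:torus}(b) the grid $m$ contains a point $w$ with $w_1<0<w_2$ and $w_3\in\ZZ_p^\times$. For $\tau$ slightly larger than $-w_1/w_2$ we have $T_\tau(w)\in\Oo_\ve$. This is a contradiction.\qed

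\section{Proof of the main theorem: generic case}\label{sec:generic}

Both cases of Theorem~\ref{thm:main} will follow from the next criterion.

\begin{proposition}\label{prop:criterion}
For every $\ve>0$ there are a non-empty open set $I=I+\ZZ\subset\RR$ and a number $L>0$ with the following property. If $\beta\in\RR$ and $\beta'\in\RR\cup\{\infty\}$ satisfy
\begin{equation}\label{eq:criterion}
p^n\beta\in I\qquad\text{and}\qquad p^n|\beta-\beta'|>L
\end{equation}
for some $n\ge0$, then $(\beta,\beta',\infty)\in U_\ve$.
\end{proposition}

\begin{proof}
The set $U_\ve$ is open and non-empty, and $\QQ$ is dense in $\RR\times\QQ_p$. Hence $U_\ve$ contains a point $(b,c,c)$ with $c\in\QQ$. Moving $c$ to $\infty$ by an element of $\SL_2(\ZZ)$, we obtain a point $(\beta_0,\infty,\infty)\in U_\ve$. By openness there are a bounded open interval $I_0\ni\beta_0$ and $L>0$ such that $(\beta,\beta',\infty)\in U_\ve$ whenever $\beta\in I_0$ and $|\beta-\beta'|>L$. Invariance under integer translations allows us to replace $I_0$ by $I:=I_0+\ZZ$. This is the case $n=0$, and Lemma~\ref{lem:U}(b) gives the general case.
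\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (the generic case)]
Suppose that $(p^n\alpha)$ is dense modulo $1$. For every $\ve>0$, condition \eqref{eq:criterion} then holds for some $n$ with $\beta=\alpha$ and $\beta'=\infty$. So $(\alpha,\infty,\infty)\in U_\ve$, and Proposition~\ref{prop:corr} gives \eqref{eq:main}.

The hypothesis holds whenever the base-$p$ expansion of $\alpha$ contains every finite block. This is true for almost every $\alpha$, because the numbers in $[0,1)$ that omit a given block of length $k$ form a set of measure at most $(1-p^{-k})^N$ for every $N$.
\end{proof}

\section{Proof of the main theorem: quadratic irrational case}\label{sec:quadratic}

Let $\alpha$ be a real quadratic irrational with conjugate $\alpha'$, and put $\theta:=1/\alpha$ and $\theta':=1/\alpha'$.

\begin{lemma}\label{lem:progression}
There is an arithmetic progression $P=s_0+m\ZZ$ of integers, with $m\ge1$, such that the closure in $X$ of the $\SL_2(\ZZ)$-orbit of $(\alpha,\infty,\infty)$ contains the points
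\begin{equation}\label{eq:points}
\Big(\frac1{\theta-s},\ \frac1{\theta'-s},\ \infty\Big),\qquad s\in P.
\end{equation}
\end{lemma}

\begin{proof}
Pell's equation provides a hyperbolic matrix $\gamma\in\SL_2(\ZZ)$ with fixed points $\alpha$ and $\alpha'$. Replacing $\gamma$ by a positive or negative power, we may assume that $\alpha'$ is the attracting fixed point and that $\gamma$ is congruent to the identity modulo $p^2$. Let $a_j$ and $c_j$ be the upper and lower entries of the first column of $\gamma^j$, so that $\gamma^j\infty=a_j/c_j$.

The $p$-adic expansion $\gamma^j=\exp(j\log\gamma)$ shows that $a_j$ and $c_j$ are power series in $j$ converging on $\ZZ_p$, congruent to $1$ and $0$ modulo $p$ coefficient by coefficient. Hence $c_j/a_j=h(j)$ for a convergent power series $h:\ZZ_p\to\ZZ_p$. We have $h(0)=0$, and $h(1)\ne0$ because $\gamma$ does not fix $\infty$. By (P2), the set $h(\ZZ_p)$ contains a ball, and so it contains a progression $P$.

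Let $s\in P$. Every element of $\ZZ_p$ is a limit of integers $j\to+\infty$, so there is a sequence $j\to+\infty$ along which $h(j)\to s$ in $\ZZ_p$. Along it,
\[
\gamma^j(\alpha,\infty,\infty)=(\alpha,\gamma^j\infty,\gamma^j\infty)\longrightarrow(\alpha,\alpha',1/s)\quad\text{in }X.
\]
The transformation $x\mapsto x/(1-sx)$ comes from $\SL_2(\ZZ)$ and carries this limit to \eqref{eq:points}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (the quadratic irrational case)]
Fix $\ve>0$. By Proposition~\ref{prop:corr} we have to show that $(\alpha,\infty,\infty)\in U_\ve$. Since $U_\ve$ is open and $\SL_2(\ZZ)$-invariant, it suffices that one of the points \eqref{eq:points} lie in $U_\ve$. With $I$ and $L$ as in Proposition~\ref{prop:criterion}, we therefore look for $n\geq0$ and $s\in P$ such that
\begin{equation}\label{eq:goal}
\frac{p^n}{\theta-s}\in I\qquad\text{and}\qquad\frac{p^n|\theta-\theta'|}{|\theta-s|\,|\theta'-s|}>L.
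\end{equation}

Choose an irrational number $\lambda>L/|\theta-\theta'|$, and choose $s_n\in P$ with $s_n=\sqrt{p^n/\lambda}+O(1)$. Restrict $n$ to a subsequence along which $p^n/(\theta-s_n)$ converges modulo $1$, say to $c$. By Kronecker's theorem there is an integer $i$ with $c+\lambda mi\in I$. Put $s:=s_n+mi\in P$. As $n\to\infty$,
\[
\frac{p^n}{\theta-s}-\frac{p^n}{\theta-s_n}=\frac{p^n\,mi}{(\theta-s)(\theta-s_n)}\longrightarrow\lambda mi,
\qquad
\frac{p^n|\theta-\theta'|}{|\theta-s|\,|\theta'-s|}\longrightarrow\lambda|\theta-\theta'|>L.
\]
Since $I$ is open and invariant under integer translations, \eqref{eq:goal} holds for all large $n$ in the subsequence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGVY} M. Aka, A. Gorodnik, P. Vishe and Y. Yifrach, \emph{The fully inhomogeneous $p$-adic Littlewood conjecture}, arXiv:2609.26137 (2026).

\bibitem{AS} M. Aka and U. Shapira, \emph{On the evolution of continued fractions in a fixed quadratic field}, J. Anal. Math. 134 (2018), 335--397.

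\bibitem{Ber} D. Berend, \emph{Multi-invariant sets on compact abelian groups}, Trans. Amer. Math. Soc. 286 (1984), 505--535.

\bibitem{Bos} M. Boshernitzan, \emph{Elementary proof of Furstenberg's Diophantine result}, Proc. Amer. Math. Soc. 122 (1994), 67--70.

\bibitem{BDM} Y. Bugeaud, M. Drmota and B. de Mathan, \emph{On a mixed Littlewood conjecture in Diophantine approximation}, Acta Arith. 128 (2007), 107--124.

\bibitem{Cas} J. W. S. Cassels, \emph{An Introduction to the Geometry of Numbers}, Springer, 1959.

\bibitem{CSD} J. W. S. Cassels and H. P. F. Swinnerton-Dyer, \emph{On the product of three homogeneous linear forms and indefinite ternary quadratic forms}, Philos. Trans. Roy. Soc. London Ser. A 248 (1955), 73--96.

\bibitem{CJ} S. Chow and O. Jones, \emph{A note on the $p$-adic inhomogeneous Littlewood conjecture}, arXiv:2610.15809 (2026).

\bibitem{CK} E. M. Coven and M. Keane, \emph{Every compact metric space that supports a positively expansive homeomorphism is finite}, IMS Lecture Notes Monogr. Ser. 48 (2006), 304--305.

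\bibitem{EKL} M. Einsiedler, A. Katok and E. Lindenstrauss, \emph{Invariant measures and the set of exceptions to Littlewood's conjecture}, Ann. of Math. 164 (2006), 513--560.

\bibitem{EK} M. Einsiedler and D. Kleinbock, \emph{Measure rigidity and $p$-adic Littlewood-type problems}, Compos. Math. 143 (2007), 689--702.

\bibitem{Fur} H. Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory 1 (1967), 1--49.

\bibitem{GV} A. Gorodnik and P. Vishe, \emph{Diophantine approximation for products of linear maps---logarithmic improvements}, Trans. Amer. Math. Soc. 370 (2018), 487--507.

\bibitem{LW} E. Lindenstrauss and B. Weiss, \emph{On sets invariant under the action of the diagonal group}, Ergodic Theory Dynam. Systems 21 (2001), 1481--1500.

\bibitem{dMT} B. de Mathan and O. Teuli\'e, \emph{Probl\`emes diophantiens simultan\'es}, Monatsh. Math. 143 (2004), 229--245.

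\bibitem{McG} K. J. McGown, \emph{On the $S$-Euclidean minimum of an ideal class}, arXiv:1304.1815 (2013).

\bibitem{Mos} N. Moshchevitin, \emph{Disproof of the inhomogeneous version of Littlewood conjecture}, arXiv:2612.15829 (2026).

\bibitem{Sha} U. Shapira, \emph{A solution to a problem of Cassels and Diophantine properties of cubic numbers}, Ann. of Math. 173 (2011), 543--557.

\end{thebibliography}

\end{document}
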